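\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sP}{{\mathcal P}}

\begin{document}

\title[Cohomological divisibility from point counts]{Cohomological divisibility from point counts on coordinate sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\A^n$ be defined over $\F_q$ by $f_1=\ldots=f_r=0$. A truncation of $X$ is obtained by discarding some of the equations and replacing some of the variables by $0$ in the others. We show that every eigenvalue of Frobenius on the $\ell$-adic cohomology of $X$ with compact supports is a non-negative power of $q$ times a reciprocal zero or pole of the zeta function of a truncation. So any divisibility of point counts which the truncations share is cohomological. This replaces the Ax--Katz exponent in the theorem of Esnault and Katz by the best possible exponent for any prescribed sets of monomials. We also prove, in a stronger form, the $\ell$-adic visibility theorem expected by Wan and Zhang.
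\end{abstract}
\maketitle

\section{Introduction}

Let $k=\F_q$ be a finite field of characteristic $p$, and let $f_1,\ldots,f_r\in k[x_1,\ldots,x_n]$ have degrees at most $d_1,\ldots,d_r$, with $d_i\ge1$. Sharpening the theorem of Chevalley--Warning, Ax \cite{Ax} and Katz \cite{Ka} proved that the number of common zeros of the $f_i$ in $k^n$ is divisible by $q^\mu$, where
\begin{equation}\label{mu}
\mu=\mu(n;d_1,\ldots,d_r):=\max\Bigl(0,\Bigl\lceil\frac{n-\sum_i d_i}{\max_i d_i}\Bigr\rceil\Bigr).
\end{equation}
More is true once one knows which monomials occur. Adolphson and Sperber \cite{AS} replaced $\mu$ by an invariant of the Newton polyhedra. Moreno and Moreno \cite{MM} replaced the degrees by $p$-adic digit sums. Moreno, Shum, Castro and Kumar \cite{MSCK} found the exact bound for given monomials over a given field, and Blache \cite{Bl} studied its infimum over all fields of characteristic $p$.

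Such theorems bound the reciprocal zeros and poles of a zeta function. They say nothing about eigenvalues of Frobenius which cancel between cohomology groups of opposite parity. Deligne asked whether those eigenvalues obey the same bound, see \cite[\S1]{EK}. Esnault and Katz \cite{EK} showed that they do for the exponent $\mu$. Esnault and Wan \cite{EW}, and then Wan and Zhang \cite{WZ2}, improved this in individual cohomological degrees, in terms of the $d_i$ and of the dimension. These $\ell$-adic results rest on induction through general hyperplane sections. A general section of a sparse system is not sparse, so the induction does not apply to arbitrary sets of monomials.

For rigid cohomology one also has Dwork's complex. With it, Wan and Zhang \cite{WZ1} proved that every eigenvalue for the scheme $f_1=\ldots=f_r=0$ is, up to a power of $q$, a reciprocal zero or pole of one of $2^r$ zeta functions, those of the subsystems on the torus $\G_m^n$. They expect the same for $\ell$-adic cohomology, and point out that their method does not give it.

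In this note we construct an $\ell$-adic counterpart of Dwork's complex. The eigenvalues on its terms, with their multiplicities, are given by an explicit formula in the zeta functions of coordinate sections. It follows that Deligne's question has a positive answer for every divisibility which survives discarding equations and setting variables equal to $0$. This covers all the theorems of the first paragraph, and gives the optimal cohomological exponent for any sets of monomials. It also gives the expected visibility theorem, with one zeta function in place of $2^r$. The sections cannot be dispensed with: we show that Deligne's question has a negative answer for a smooth connected affine threefold.

\section{Statement of results: the affine case}

Fix a prime $\ell\ne p$. For $Y/k$ separated of finite type, write $H^b_c(Y)$ for $H^b_c(Y\times_k\overline k,\Ql)$ and $F$ for the geometric Frobenius. Put $k_\nu=\F_{q^\nu}$ and $[n]=\{1,\ldots,n\}$, with $n\ge1$. Following \cite{WZ1}, we call $\beta$ \emph{visible in} $Y$ if it is a reciprocal zero or pole of the zeta function $Z(Y/k,t)$. Such a $\beta$ is an algebraic integer. For real $\kappa\ge0$, an algebraic integer $\alpha$ is \emph{divisible by} $q^\kappa$ if ${\rm ord}\,\alpha\ge\kappa\,{\rm ord}\,q$ at every place above $p$. For rational $\kappa$ this is the usual notion.

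Our setting is that of \cite[Theorem 2.1]{EK}. We are given nonzero polynomials $f_1,\ldots,f_r\in k[x_1,\ldots,x_n]$, and $R\ge1$ polynomials $g_1,\ldots,g_R$, each a product of non-negative powers of the $f_i$. We denote by $X\subset\A^n$ the scheme $g_1=\ldots=g_R=0$.

For $K\subset[n]$, let $f_i^K$ be $f_i$ with $x_m$ replaced by $0$ for all $m\in K$. We still view it as a polynomial in $n$ variables. The \emph{truncations} are the schemes
\begin{equation}
X_{S,K}:=\{f_i^K=0\ \text{for all}\ i\in S\}\subset\A^n,\qquad S\subset[r],\ K\subset[n].
\end{equation}
If $A_K$ denotes the subspace $\{x_m=0\ \text{for all}\ m\in K\}$, then
\begin{equation}\label{cyl}
X_{S,K}\cong(X_{S,\emptyset}\cap A_K)\times\A^{|K|}.
\end{equation}
Finally, put $U^*:=\{x_1\cdots x_nf_1\cdots f_r\ne0\}\subset\A^n$.

\begin{thm}\label{main}
Let $\alpha$ be an eigenvalue of $F$ on some group $H^b_c(X)$ or $H^b_c(\A^n\setminus X)$.
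\begin{itemize}
\item[1)] One has $\alpha=q^a\beta$, with $a\ge0$ an integer and $\beta$ visible in some truncation $X_{S,K}$.
\item[2)] One has $\alpha=q^{a'}\beta'$, with $a'\ge0$ an integer and $\beta'$ visible in $U^*$.
\end{itemize}
\end{thm}

The function $Z(U^*,t)$ is an alternating product of the zeta functions of the $X_{S,\emptyset}\cap\G_m^n$. So 2) contains the $\ell$-adic analogue of the visibility theorem of \cite{WZ1}. Assertion 1) is the one which controls divisibility.

\begin{cor}\label{principle}
Suppose that $|X_{S,K}(k_\nu)|$ is divisible by $q^{\nu\kappa}$ for all $S$, $K$ and $\nu\ge1$. Then every eigenvalue of $F$ on every group $H^b_c(X)$ and $H^b_c(\A^n\setminus X)$ is divisible by $q^\kappa$.
\end{cor}

Truncation does not raise degrees. So the Ax--Katz theorem allows $\kappa=\mu$, and this case is the main theorem of \cite{EK}.

Truncation creates no new monomials either. Let $E=(E_1,\ldots,E_r)$ be finite subsets of $\N^n$. Call $(e,\epsilon_i)\in\N^{n+r}$, for $e\in E_i$, the \emph{generators}, where $\epsilon_i$ is the $i$th basis vector of $\N^r$. For $h\ge1$, a family of integers $v=(v_{i,e})_{i\in[r],\,e\in E_i}$ with $0\le v_{i,e}<p^h$ is \emph{admissible} if all coordinates of
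\begin{equation}
P(v):=\sum_{i,e}v_{i,e}\,(e,\epsilon_i)
\end{equation}
are divisible by $p^h-1$. Let $z(v)$ be the number of zero coordinates of $P(v)$, and let $s_p$ denote the sum of the digits in base $p$. Define
\begin{equation}\label{kappa}
\kappa_p(E):=\inf_{h\ge1}\ \min_{v\ \text{admissible}}\Bigl(\frac{\sum_{i,e}s_p(v_{i,e})}{h(p-1)}+z(v)-r\Bigr).
\end{equation}
If no $E_i$ is empty and every variable occurs in $E$, the real cone spanned by the generators contains points $(u,w)\in\Z_{>0}^n\times\Z_{>0}^r$. Let $\omega(E)$ be the least value of $w_1+\ldots+w_r$ at such a point. Then $\omega(E)-r$ is the exponent of Adolphson and Sperber.

\begin{thm}\label{optimal}
\begin{itemize}
\item[1)] If the exponents of $f_i$ lie in $E_i$ for each $i$, then every eigenvalue of $F$ on every group $H^b_c(X)$ and $H^b_c(\A^n\setminus X)$ is divisible by $q^{\kappa_p(E)}$.
\item[2)] For every $\kappa>\kappa_p(E)$, there are a finite field $\F_q$ of characteristic $p$ and a system over it with exponents in $E$, whose zero scheme has an eigenvalue not divisible by $q^\kappa$.
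\item[3)] If $\omega(E)$ is defined and the monomials of $E_i$ have degree at most $d_i$, then $\kappa_p(E)\ge\omega(E)-r\ge\mu(n;d_1,\ldots,d_r)$.
\end{itemize}
\end{thm}

The gap between $\kappa_p(E)$ and $\mu$ is unbounded. For instance, if $r=1$ and all monomials have the form $x_m^{p^s}x_{m'}^{p^{s'}}$, then $\kappa_p(E)\ge n/2-1$ by \cite{MM}, while $\mu=0$ once the degree reaches $n$.

Theorem \ref{main} follows from a version which records the cohomological degree.

\begin{thm}\label{degree}
Let $j\in\Z$, and let $\alpha$ be an eigenvalue of $F$ on $H^{n+j}_c(\A^n\setminus X)$. Then both assertions of Theorem \ref{main} hold, with
\begin{equation}
a+|K|\ge j,\qquad a'\ge j.
\end{equation}
If the list $g_1,\ldots,g_R$ is $f_1,\ldots,f_r$, one can arrange in addition that $a+|K|\ge j+|S|-1$.
\end{thm}

This in turn follows from a result on perverse sheaves, which also bounds multiplicities. Let $\sK$ be a bounded constructible complex of $\Ql$-sheaves on $\A^n/k$, and let $\alpha\in\Ql^{\times}$. A subscript $\alpha$ denotes the generalized eigenspace of $F$. For $Y\subset\A^n$ locally closed, put
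\begin{equation}
\chi(Y,\sK;\alpha):=\sum_b(-1)^b\dim H^b_c(Y,\sK)_\alpha.
\end{equation}
By Grothendieck's trace formula, this is the order of the pole of $L(Y,\sK,t)$ at $t=1/\alpha$. For $I\subset[n]$, put
\begin{equation}\label{mI}
m_I(\sK;\alpha):=\sum_{K\subset[n]}(-1)^{|K|}\sum_{s\ge0}\binom{n+s-1}{s}\chi\bigl(A_K,\sK;q^{-s-|I\cup K|}\alpha\bigr).
\end{equation}
Only finitely many terms are nonzero.

\begin{thm}\label{perverse}
Let $\sP$ be a perverse sheaf on $\A^n/k$, and let $\alpha\in\Ql^\times$.
\begin{itemize}
\item[1)] All $m_I(\sP;\alpha)$ are $\ge0$. There is a complex of vector spaces $B^0\to\ldots\to B^n$ with
\[
\dim B^j=\sum_{|I|=j}m_I(\sP;\alpha),\qquad H^j(B^\bullet)\cong H^j_c(\A^n,\sP)_\alpha\quad\text{for all}\ j\in\Z.
\]
\item[2)] Let $V\subset\G_m^n$ be an affine open set such that the restriction of $\sP$ to $\A^n\setminus V$ lies in ${}^pD^{\le-1}$. Then
\[
m_I(\sP;\alpha)\le\sum_{s\ge0}\binom{n+s-1}{s}\chi\bigl(V,\sP;q^{-s-|I|}\alpha\bigr).
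\]
\end{itemize}
\end{thm}

\section{The proof of Theorem \ref{perverse}}

Recall that $\sK$ lies in ${}^pD^{\le e}$ when $\dim{\rm supp}\,\sH^b(\sK)\le e-b$ for all $b$. We use two forms of Artin's theorem \cite[4.1.2, 4.1.3]{BBD}. A perverse sheaf on an affine scheme has $H^b_c=0$ for $b<0$. Extension by zero along an affine immersion preserves perversity.

Let $L_N$ be the lisse sheaf on $\G_m/k$ of polynomial functions of degree at most $N$ on the $\Z_\ell(1)$-torsor of compatible $\ell$-power roots of the coordinate. Equivalently, $L_N={\rm Sym}^NL_1$, where $L_1$ is the Kummer extension of $\Ql(-1)$ by $\Ql$. These are the standard logarithm sheaves, cf.\ \cite{Be}. One has
\begin{equation}\label{log}
\begin{gathered}
\Ql=L_0\subset L_1\subset\ldots,\\
L_N/L_{N-1}\cong\Ql(-N),\qquad L_N/L_0\cong L_{N-1}(-1).
\end{gathered}
\end{equation}
The last isomorphism is differentiation, and is compatible with the inclusions. Geometrically, the fibre of $L_N$ is the space $\Ql[T]_{\le N}$ of polynomials of degree at most $N$. The fundamental group acts on it by translations of $T$, through a surjection onto $\Z_\ell$.

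The following is a dual form of the vanishing theorem of Gabber and Loeser for the Mellin transform \cite{GL}. We give a direct proof.

\begin{prop}\label{vanish}
Let $\sG$ be a constructible $\Ql$-sheaf on $\G_m^n/\overline k$, $n\ge0$, whose support has dimension at most $d$. Then for $b>d$,
\[
\varinjlim_{N_1,\ldots,N_n}H^b_c\bigl(\G_m^n,\sG\otimes(L_{N_1}\boxtimes\ldots\boxtimes L_{N_n})\bigr)=0.
\]
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\pi:\G_m^n\to\G_m^{n-1}$ forget $x_n$, and put $\sG_N=\sG\otimes x_n^*L_N$. Let $\Sigma$ be the closure of the support of $\sG$. The points whose whole fibre lies in $\Sigma$ form a closed set $\Sigma'\subset\G_m^{n-1}$ of dimension at most $d-1$. Over the complement of $\Sigma'$, the fibres of $\Sigma$ are finite. Hence $R^0\pi_!\sG_N$ has support of dimension at most $d$, and $R^1\pi_!\sG_N$ is supported in $\Sigma'$.

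Let $\rho$ bound the dimensions of the stalks of $\sG$. We claim that
\begin{equation}\label{R2}
R^2\pi_!\sG_N\to R^2\pi_!\sG_{N+\rho}
\end{equation}
is zero. It suffices to check this on the stalk at a closed point. On a dense open set $C$ of the fibre, $\sG$ is lisse with some stalk $W$. Up to a twist, the stalk of $R^2\pi_!\sG_N$ is the space of coinvariants of $\pi_1(C)$ in $W[T]_{\le N}$. Choose $\gamma\in\pi_1(C)$ acting by $T\mapsto T+1$. It is enough to prove
\begin{equation}\label{incl}
W[T]_{\le N}\subset(\gamma-1)\,W[T]_{\le N+\rho}.
\end{equation}
Decompose $W$ into generalized eigenspaces of $\gamma$. For an eigenvalue different from $1$, the operator $\gamma-1$ is invertible on the corresponding polynomials of degree at most $N$. On the unipotent part, let $W_i$ be the kernel of $(\gamma-1)^i$. Given $w\in W_i[T]_{\le N}$, choose $w'\in W_i[T]_{\le N+1}$ with $w'(T+1)-w'(T)=w(T)$. Then $(\gamma-1)w'-w$ lies in $W_{i-1}[T]_{\le N+1}$. By induction on $i$ we get $W_i[T]_{\le N}\subset(\gamma-1)W_i[T]_{\le N+i}$. This proves \eqref{incl}.

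Now take the direct limit of the Leray spectral sequences
\[
E_2^{a,c}=H^a_c\bigl(\G_m^{n-1},R^c\pi_!\sG_{N_n}\otimes(L_{N_1}\boxtimes\ldots\boxtimes L_{N_{n-1}})\bigr).
\]
The row $c=2$ vanishes in the limit by \eqref{R2}. By induction on $n$, the row $c=0$ vanishes for $a>d$, and the row $c=1$ vanishes for $a>d-1$. So nothing remains in total degree $>d$.
\end{proof}

We next resolve the constant sheaf on $\A^n$. Let $u:\G_m\to\A^1$ be the inclusion. Let $M_N$ be the pushout of $u_!L_N\leftarrow u_!\Ql\to\Ql$, and put $M'_N=M_N/M_0$. Thus $M_0=\Ql$, the sheaf $M_N$ is $L_N$ on $\G_m$, and its stalk at $0$ is $\Ql$. By \eqref{log}, for $N\ge1$,
\begin{equation}\label{M}
M_N/M_{N-1}\cong u_!\Ql(-N),\qquad M'_N\cong u_!L_{N-1}(-1).
\end{equation}
For $I\subset[n]$ and $N\ge1$, define
\begin{equation}
C_{I,N}:=\bigotimes_{m\notin I}x_m^*M_N\otimes\bigotimes_{m\in I}x_m^*M'_N.
\end{equation}
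The tensor product of the $n$ complexes $x_m^*M_N\to x_m^*M'_N$ gives an exact sequence
\begin{equation}\label{res}
0\to\Ql\to C^0_N\to\ldots\to C^n_N\to0,\qquad C^j_N:=\bigoplus_{|I|=j}C_{I,N}.
\end{equation}

For $c\in\N^n$, put $|c|=\sum c_m$ and ${\rm supp}\,c=\{m:c_m>0\}$. Let $V_c$ be the affine open set where $x_m\ne0$ for all $m\in{\rm supp}\,c$. By \eqref{M}, the sheaf $C_{I,N}$ has a filtration whose graded pieces are the extensions by zero of
\begin{equation}\label{pieces}
\Ql(-|c|)\ \text{on}\ V_c,\qquad c\in\{0,\ldots,N\}^n,\quad{\rm supp}\,c\supset I.
\end{equation}
The quotient $C_{I,N+1}/C_{I,N}$ is built in the same way from the $c$ with $\max c_m=N+1$.

\begin{lem}\label{stable}
Fix $\sK$, $\alpha$ and $I$. For large $N$, the spaces
\[
B^b_I(\sK):=H^b_c(\A^n,\sK\otimes C_{I,N})_\alpha
\]
do not depend on $N$, and have the following properties.
\begin{itemize}
\item[i)] $\sum_b(-1)^b\dim B^b_I(\sK)=m_I(\sK;\alpha)$.
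\item[ii)] If $\sK\in{}^pD^{\le e}$, then $B^b_I(\sK)=0$ for $b>e$.
\item[iii)] If $\sK$ is perverse, then $B^b_I(\sK)=0$ for $b\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
The piece \eqref{pieces} contributes $H^b_c(V_c,\sK)_{q^{-|c|}\alpha}$. There are only $2^n$ different sets $V_c$, so this vanishes for all $b$ once $|c|$ is large. Hence the transition maps are isomorphisms on $\alpha$-parts for large $N$. In particular, $B^b_I(\sK)$ injects into $\varinjlim_NH^b_c(\A^n,\sK\otimes C_{I,N})$.

i) By \eqref{pieces} and inclusion-exclusion, the alternating sum is
\[
\sum_{{\rm supp}\,c\supset I}\chi(V_c,\sK;q^{-|c|}\alpha)
=\sum_K(-1)^{|K|}\sum_{{\rm supp}\,c\supset I\cup K}\chi(A_K,\sK;q^{-|c|}\alpha).
\]
There are $\binom{n+s-1}{s}$ vectors $c$ with ${\rm supp}\,c\supset I\cup K$ and $|c|=|I\cup K|+s$. This gives \eqref{mI}.

ii) We show that the direct limit vanishes for $b>e$. Stratify $\A^n$ by the tori $T_K$ on which exactly the $x_m$ with $m\in K$ vanish. If $K$ meets $I$, then $C_{I,N}$ is zero on $T_K$. Otherwise it is geometrically an external product of sheaves $L_N$ and $L_{N-1}$, and these are cofinal in the system of Proposition \ref{vanish}. That proposition gives
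\[
\varinjlim_NH^a_c\bigl(T_K,\sH^{b'}(\sK)\otimes C_{I,N}\bigr)=0\quad\text{for}\ a>e-b'.
\]
We conclude by the hypercohomology spectral sequence and excision.

iii) Each $V_c$ is affine, so $H^b_c(V_c,\sK)=0$ for $b<0$. Thus $B^b_I(\sK)=0$ for $b<0$, and ii) treats $b>0$.
\end{proof}

We can now prove Theorem \ref{perverse}. By i) and iii), $m_I(\sP;\alpha)=\dim B^0_I(\sP)\ge0$. Tensor \eqref{res} with $\sP$, for large $N$, and take $\alpha$-parts in the spectral sequence
\[
E_1^{j,b}=H^b_c(\A^n,\sP\otimes C^j_N)\Rightarrow H^{j+b}_c(\A^n,\sP).
\]
By iii), only the row $b=0$ is nonzero. It is the complex $B^\bullet$ required in 1).

For 2), let $\sP'$ and $\sP''$ be the extensions by zero of the restrictions of $\sP$ to $V$ and to $\A^n\setminus V$. Then $\sP'$ is perverse, and $\sP''\in{}^pD^{\le-1}$. In the exact sequence
\[
B^0_I(\sP')\to B^0_I(\sP)\to B^0_I(\sP''),
\]
the last term is zero by ii). So $m_I(\sP;\alpha)\le m_I(\sP';\alpha)$. As $\sP'$ vanishes on $A_K$ for $K\ne\emptyset$, the number $m_I(\sP';\alpha)$ is the sum in the statement. \qed

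\section{The proof of the other affine results}

\begin{proof}[Proof of Theorem \ref{degree}]
We first pass to the complement of a hypersurface, as in \cite[\S3]{EK}. For $J\subset[R]$, let $U_J$ be the open set where $\prod_{i\in J}g_i\ne0$. The open covering of $\A^n\setminus X$ by the $U_{\{i\}}$ gives a spectral sequence \cite[6.2.10]{De}
\begin{equation}\label{cover}
E_1^{-\sigma,b}=\bigoplus_{|J|=\sigma+1}H^b_c(U_J)\Rightarrow H^{b-\sigma}_c(\A^n\setminus X),\qquad\sigma\ge0.
\end{equation}
So $\alpha$ occurs on $H^{n+j'}_c(U)$, where $U=U_J$ for some nonempty $J$, and $j'=j+|J|-1\ge j$. There is a set $S_0\subset[r]$ with $U=\{f_i\ne0\ \text{for all}\ i\in S_0\}$. If the $g_i$ are the $f_i$, we take $S_0=J$.

Let $\sP$ be the extension by zero of $\Ql[n]$ on $U$. It is perverse, as $U$ is smooth and affine. By Theorem \ref{perverse}, 1), there is an $I$ with $|I|=j'$ and $m_I(\sP;\alpha)>0$. Some term of \eqref{mI} is therefore nonzero. This means that for some $K$ and some $s\ge0$, the number $\gamma=q^{-s-|I\cup K|}\alpha$ is visible in $U\cap A_K$. By inclusion-exclusion,
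\[
Z(U\cap A_K,t)=\prod_{S\subset S_0}Z(X_{S,\emptyset}\cap A_K,t)^{(-1)^{|S|}}.
\]
So $\gamma$ is visible in $X_{S,\emptyset}\cap A_K$ for some $S\subset S_0$. By \eqref{cyl}, $\beta=q^{|K|}\gamma$ is visible in $X_{S,K}$. We have $\alpha=q^a\beta$ with
\[
a=s+|I\cup K|-|K|\ge0,\qquad a+|K|\ge j'.
\]
If $S_0=J$, then $j'\ge j+|S|-1$. This proves the assertions on $a$.

The set $V=U^*$ is affine and contained in $\G_m^n\cap U$. Its complement has dimension $n-1$, so Theorem \ref{perverse}, 2) applies. It gives $s\ge0$ such that $q^{-s-j'}\alpha$ is visible in $U^*$. Take $a'=s+j'$, which is at least $\max(0,j)$ because $j'=|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{principle}]
Since $X\ne\A^n$, we have $H^{2n}_c(X)=0$. For $b\ne2n$, excision embeds $H^b_c(X)$ in $H^{b+1}_c(\A^n\setminus X)$. So Theorem \ref{main} follows from Theorem \ref{degree}.

For the corollary, we recall Ax's argument \cite{Ax}. Let $Y$ be a truncation, and fix a $p$-adic absolute value on $\overline\Q$. The series $\sum_\nu|Y(k_\nu)|t^\nu$ is a rational function with a pole at $1/\beta$ for each $\beta$ visible in $Y$. By hypothesis it converges for $|t|<|q|^{-\kappa}$. Hence $|\beta|\le|q|^\kappa$, and Theorem \ref{main}, 1) concludes.
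\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We recall the computation of \cite{MSCK}. Let $Q=p^h$. Let $\psi$ be a nontrivial $p$-adic additive character of $\F_Q$, and let $\tau$ be the Teichm\"uller lift. By Stickelberger's theorem, as in \cite{Ax}, for $y\in\F_Q$ we have
\[
\psi(y)=\sum_{v=0}^{Q-1}\gamma_v\,\tau(y)^v,\qquad{\rm ord}_p\,\gamma_v=\frac{s_p(v)}{p-1},
\]
with the convention $0^0=1$. Let $f_i=\sum_{e\in E_i}c_{i,e}x^e$ be any system over $\F_Q$, zero polynomials being allowed, and let $N(c)$ be its number of zeros. Expanding $\sum_{x,y}\psi(\sum_iy_if_i(x))$ gives
\[
Q^rN(c)=\sum_{v\ \text{admissible}}Q^{z(v)}(Q-1)^{n+r-z(v)}\prod_{i,e}\gamma_{v_{i,e}}\tau(c_{i,e})^{v_{i,e}}.
\]
The Vandermonde matrix $(\tau(y)^v)_{y\in\F_Q,\,0\le v<Q}$ has unit determinant, and so do its tensor powers. Therefore the least valuation of the right side, as $c$ varies, is the least valuation of its coefficients. So the minimum in \eqref{kappa} equals $\min_c{\rm ord}_QN(c)$.

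Thus $\kappa_p(E)$ is the largest exponent of point count divisibility which is valid for all systems with exponents in $E$ over all finite fields of characteristic $p$. Every truncation of such a system is again such a system. So 1) follows from Corollary \ref{principle}, and 2) from the trace formula.

For 3), let $v$ be admissible. For $0\le s<h$, let $v^{(s)}$ be obtained by shifting the $h$ digits of every $v_{i,e}$ cyclically by $s$ places. Then $v^{(s)}\equiv p^sv\bmod(Q-1)$, and $v^{(s)}$ has the same zero entries as $v$. So $P(v^{(s)})/(Q-1)$ is a lattice point of the cone with $z(v)$ zero coordinates. Adding at most $z(v)$ generators makes all coordinates positive, whence
\[
\omega(E)\le\frac{1}{Q-1}\sum_{i,e}v^{(s)}_{i,e}+z(v).
\]
Average over $s$, using $\sum_sv^{(s)}_{i,e}=s_p(v_{i,e})(Q-1)/(p-1)$. This gives $\kappa_p(E)\ge\omega(E)-r$. Finally, a point $(u,w)\in\Z_{>0}^{n+r}$ of the cone satisfies
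\[
n\le\sum_mu_m\le\sum_id_iw_i\le\sum_id_i+(\max_id_i)\sum_i(w_i-1).
\]
Hence $\omega(E)-r\ge\mu$.
\end{proof}

\section{The projective case}

Suppose that the $f_i$ are homogeneous and that no $g_i$ is constant. Then $X$ is the cone over a closed subscheme $X^{\rm proj}\subset\P^{n-1}$. The truncations and $U^*$ keep their affine meaning.

\begin{thm}\label{proj}
Every eigenvalue of $F$ on $H^{n-1+j}_c(\P^{n-1}\setminus X^{\rm proj})$ satisfies the conclusions of Theorem \ref{degree}. In particular, it is divisible by $q^\kappa$ under the hypothesis of Corollary \ref{principle}, and by $q^{\kappa_p(E)}$ under that of Theorem \ref{optimal}, 1).
\end{thm}

\begin{proof}
By the projective form of \eqref{cover}, the eigenvalue occurs on $H^{n-1+j'}_c(U_J^{\rm proj})$ for some nonempty $J$, with $j'=j+|J|-1$. The cone $U_J$ is the complement of the zero section in the total space of ${\mathcal O}(-1)$ over $U_J^{\rm proj}$. This gives an exact sequence
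\[
H^{b-2}_c(U_J^{\rm proj})(-1)\to H^b_c(U_J^{\rm proj})\to H^{b+1}_c(U_J),
\]
whose first map is cup product with $c_1({\mathcal O}(-1))$. The form $\prod_{i\in J}g_i$ trivializes a positive power of ${\mathcal O}(1)$ on $U_J^{\rm proj}$, so this map is zero. Thus the eigenvalue occurs on $H^{n+j'}_c(U_J)$, and the proof of Theorem \ref{degree} applies from that point on.
\end{proof}

\section{Concluding remarks}

\subsection{Concordance}
In Theorem \ref{degree} we have $\alpha=q^t\gamma$, where $t=a+|K|\ge\max(j,|K|)$ and $\gamma$ is visible in $X_{S,\emptyset}\cap A_K$. By Ax--Katz, $\alpha$ is divisible by $q^{t+\mu(n-t;d_1,\ldots,d_r)}$. This exponent is non-decreasing in $t$, so we recover the refined bound of \cite[Theorem 2.3]{EK}.

Suppose that the $g_i$ are the $f_i$, that $d_1\ge\ldots\ge d_r$, and that $\alpha$ occurs on $H^{n-c}_c(X)$ with $1\le c\le r$. Then $j=1-c$, so $|S|\le c+t$, and the exponent improves to
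\[
\min_{t\ge0}\bigl(t+\mu(n-t;d_1,\ldots,d_{\min(r,c+t)})\bigr).
\]
This is at least $\bigl(n-d_1-\ldots-d_c-\#\{i>c:d_i=d_1\}\bigr)/d_1$, which gives the bound of \cite{WZ2} up to the middle dimension. Their bound beyond the middle dimension also uses $\dim X$, which plays no role here.

\subsection{Deligne's question}
Let $Y\subset\A^n$ be a locally closed affine subscheme which is a local complete intersection of pure dimension $d$. Then $\Ql[d]$ is perverse on $Y$ \cite[III.6.5]{KW}. Applying Theorem \ref{perverse}, 1) to its extension by zero, we obtain:

\begin{cor}\label{lci}
Every eigenvalue of $F$ on $H^{d+j}_c(Y)$ has the form $q^a\beta$, with $\beta$ visible in some $Y\cap A_K$ and $a\ge\max(j,|K|)$.
\end{cor}

The terms with $K\ne\emptyset$ are divisible by $q$. So for such $Y$, divisibility of all the $|Y(k_\nu)|$ by $q^\nu$ implies divisibility of all eigenvalues by $q$.

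This fails for $q^2$, even for smooth geometrically connected hypersurfaces. (A disconnected example of cancellation is given in \cite{WZ1}.) Consider
\[
W:\quad(x_1x_2-1)(x_1x_3+x_2x_4)=1\quad\text{in}\ \A^4.
\]
It is an $\A^1$-bundle over the complement $W_0$ in $\A^2$ of the origin and the hyperbola $x_1x_2=1$. Hence $|W(k_\nu)|=q^{3\nu}-q^{2\nu}$. The removed point gives $H^1_c(W_0)=\Ql$, so $H^3_c(W)=\Ql(-1)$. The product of $N$ copies of $W$ has point counts divisible by $q^{2N\nu}$, yet has the eigenvalue $q^N$. So the loss can be arbitrarily large. The same computation over $\mathbb C$ shows that the Hodge type and the point count exponent compared in \cite[\S5.3]{EK} need not be equal.

\subsection{Character sums and Dwork's operator}
Theorem \ref{perverse} applies to any lisse sheaf on an affine open subset of $\A^n$, hence to additive and multiplicative character sums. Take $\sP={\mathcal L}_\psi(g)[n]$ for a polynomial $g$, and let $\delta$ be the indicator function of $0$. Summing \eqref{mI} $p$-adically, one finds that $\sum_\alpha m_I(\sP;\alpha)\alpha^\nu$ equals
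\[
\frac{q^{\nu|I|}}{(q^\nu-1)^n}\sum_{x\in k_\nu^n}\psi({\rm Tr}\,g(x))\prod_{m\in I}(1-\delta(x_m))\prod_{m\notin I}(1-q^\nu\delta(x_m)).
\]
Write $1-q^\nu\delta=(1-\delta)-(q^\nu-1)\delta$, and apply Dwork's trace formula \cite{Dw} to the restrictions of $g$ to the $A_K$. The expression becomes the trace of $(q^{|I|}\Psi)^\nu$ on the series divisible by $\prod_{m\notin I}x_m$, where $\Psi$ is Dwork's operator. So $B^j$ has the same eigenvalues as the space of $(n-j)$-forms in the Dwork complex of \cite{WZ1}, which served as our model. In particular, $\det(1-tF\mid H^j_c(\A^n,\sP))$ divides the Fredholm determinant of $q^j\Psi$ on that space.

\subsection{Independence of $\ell$}
The numbers visible in a scheme do not depend on $\ell$. If $Y$ in Corollary \ref{lci} lies in $\G_m^n$, only $K=\emptyset$ occurs. So the set of eigenvalues of $F$ on $H^\star_c(Y)$, taken modulo powers of $q$, is independent of $\ell$, and is read off from the zeta function of $Y$ alone. One would like the eigenvalues on each single group $H^b_c(X)$ to be independent of $\ell$. We do not prove this. For the sheaves used above, the dimensions of the $B^j$ are independent of $\ell$, but our method does not determine the ranks of the differentials.

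\begin{thebibliography}{99}
\bibitem{AS} A. Adolphson, S. Sperber, $p$-adic estimates for exponential sums and the theorem of Chevalley--Warning, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 545--556.
\bibitem{Ax} J. Ax, Zeroes of polynomials over finite fields, Amer. J. Math. 86 (1964), 255--261.
\bibitem{Be} A. Beilinson, How to glue perverse sheaves, Lecture Notes in Math. 1289, Springer (1987), 42--51.
\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).
\bibitem{Bl} R. Blache, $p$-density, exponential sums and Artin--Schreier curves, arXiv:0812.3382.
\bibitem{De} P. Deligne, Cohomologie \`a supports propres, SGA 4, Expos\'e XVII, Lecture Notes in Math. 305, Springer (1973).
\bibitem{Dw} B. Dwork, On the rationality of the zeta function of an algebraic variety, Amer. J. Math. 82 (1960), 631--648.
\bibitem{EK} H. Esnault, N. Katz, Cohomological divisibility and point count divisibility, Compositio Math. 141 (2005), 93--100. We follow the preprint of May 2003.
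\bibitem{EW} H. Esnault, D. Wan, Divisibility of Frobenius eigenvalues on $\ell$-adic cohomology, arXiv:2201.06013.
\bibitem{GL} O. Gabber, F. Loeser, Faisceaux pervers $\ell$-adiques sur un tore, Duke Math. J. 83 (1996), 501--606.
\bibitem{Ka} N. Katz, On a theorem of Ax, Amer. J. Math. 93 (1971), 485--499.
\bibitem{KW} R. Kiehl, R. Weissauer, Weil conjectures, perverse sheaves and $\ell$-adic Fourier transform, Springer (2001).
\bibitem{MM} O. Moreno, C. Moreno, Improvements of the Chevalley--Warning and the Ax--Katz theorems, Amer. J. Math. 117 (1995), 241--244.
\bibitem{MSCK} O. Moreno, K. Shum, F. Castro, P. V. Kumar, Tight bounds for Chevalley--Warning--Ax--Katz type estimates, with improved applications, Proc. London Math. Soc. 88 (2004), 545--564.
\bibitem{WZ1} D. Wan, D. Zhang, Revisiting Dwork cohomology: visibility and divisibility of Frobenius eigenvalues in rigid cohomology, arXiv:2207.12633.
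\bibitem{WZ2} D. Wan, D. Zhang, Hodge and Frobenius colevels of algebraic varieties, arXiv:2309.16290.
\end{thebibliography}

\end{document}
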